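\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:two}}
\newtheorem*{thmB}{Theorem \ref{thm:all}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ED}{\operatorname{ED}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Distance degrees of secant varieties]{Euclidean Distance Degrees of Secants of Veronese Varieties: Rank Two and Asymptotics in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

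\begin{document}

\begin{abstract}
The number of complex critical points of the best rank-$r$ approximation problem for a symmetric tensor is the Euclidean distance degree of the $r$th secant of a Veronese variety, taken with respect to the Bombieri--Weyl product. For tensors of order $d\ge3$, a general formula has been available only in rank one. We give a closed formula in rank two, for every order $d$ and every number $n$ of variables. This settles the first open case of a problem of Kozhasov, Mourrain and Parusi\'nski. We also show that in every rank the degree is asymptotic to $c_{r,d}(d-1)^{rn}$ as $n\to\infty$, and we compute the constant $c_{r,d}$. Both proofs apply B\'ezout's theorem to a reformulation of the critical equations and then remove the degenerate solutions with their multiplicities.
\end{abstract}
\maketitle

\section{Introduction}

A symmetric tensor of order $d$ has rank at most $r$ if it is a linear combination of $r$ powers $a_1^d,\dots,a_r^d$. Fitting such a tensor to data is a basic step in signal processing, in the method of moments, and in the training of shallow polynomial networks. The problem is not convex. Its algebraic complexity is measured by the number of complex critical points of the squared distance, which is called the Euclidean distance degree \cite{DHOST}.

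Let $V=\CC^n$ carry the bilinear form $\ip ab=\sum a_ib_i$. The rule $\ip{a^d}{b^d}=\ip ab^d$ extends it to the \emph{Bombieri--Weyl product} on $\Sym^dV$. On real tensors this is the usual Frobenius product.

\begin{defn}
Let $\sigma_r\subseteq\Sym^dV$ be the Zariski closure of the set of sums $a_1^d+\dots+a_r^d$. It is the cone over the $r$th secant of the Veronese variety. Its \emph{Euclidean distance degree} $\ED_r(n,d)$ is the number of critical points of $T\mapsto\ip{f-T}{f-T}$ on the smooth locus of $\sigma_r$, for a generic $f\in\Sym^dV$.
\end{defn}

For matrices, the Eckart--Young theorem gives $\ED_r(n,2)=\binom nr$. In rank one the critical points are eigenvectors, and Cartwright and Sturmfels \cite{CS} showed that
\[
\ED_1(n,d)=\frac{(d-1)^n-1}{d-2}.
\]
Friedland and Ottaviani \cite{FO} extended this count to rank-one approximations of partially symmetric tensors.

Much less is known when $r\ge2$ and $d\ge3$. For binary forms, Ottaviani, Spaenlehauer and Sturmfels \cite{OSS} found a formula for a \emph{generic} inner product and computed the smaller Bombieri--Weyl values in low degree; see also \cite{LS}. Draisma, Ottaviani and Tocino \cite{DOT} showed that the critical points of all ranks lie in a common linear space. Most recently, Kozhasov, Mourrain and Parusi\'nski \cite{KMP} computed the degree for the tangential variety, as a step towards $\sigma_2$. They pose the computation of $\ED_r(n,d)$ as an open problem \cite[Problem~6.3]{KMP}.

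Our main result solves this problem in rank two. Throughout the paper, $d\ge3$ and
\[
k=d-1 .
\]

\begin{theorem}\label{thm:two}
For all $n\ge2$ and $d\ge3$,
\[
\ED_2(n,d)=\frac{k(5k^2-1)(k^n-1)(k^{n-1}-1)}{2(k-1)^3(k+1)}
-\frac{(k^3+3k^2-2)\big((2k-1)^n-2k^n+1\big)}{2(k-1)^3}.
\]
\end{theorem}

We do not obtain an exact formula for $r\ge3$. The next result determines the degree in every rank up to an exponentially small relative error.

\begin{theorem}\label{thm:all}
Fix $r\ge1$ and $d\ge3$. There is a $\theta<1$ such that
\[
\ED_r(n,d)=\big(c_{r,d}+O(\theta^n)\big)(d-1)^{rn}\qquad\text{as }n\to\infty,
\]
where
\[
c_{r,d}=\frac1{r!\,d^r}\sum_{s=0}^r(-1)^{r-s}\binom rs\left(\frac{2d-2}{d-2}\right)^{\binom{s+1}2}>0 .
\]
\end{theorem}

The strategy of both proofs is taken from the work of Coons, Cox, Maraj and Nometa \cite{CCMN} on the maximum likelihood degree of Brownian motion star trees. They pull the critical equations back along a finite parametrization, lower their degrees with an auxiliary unknown, apply B\'ezout's theorem, and subtract the spurious solutions using local expansions. Here the auxiliary unknowns are the powers $\ip{a_i}{a_j}^{k}$, and the spurious solutions occur where summands collide or vanish. Treating a generic tensor as a section of a vector bundle follows \cite{FO}. Our use of direct sums extends the specialization to a diagonal tensor in \cite{CS}.

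\subsection{Structure of the paper}
In Section~\ref{sec:eq}, we write down the critical equations and relate their solutions to $\ED_r(n,d)$. In Section~\ref{sec:two}, we reduce the rank-two problem to the intersection of two curves on a surface and prove Theorem~\ref{thm:two}. Section~\ref{sec:all} contains the proof of Theorem~\ref{thm:all} and does not depend on Section~\ref{sec:two}. Section~\ref{sec:disc} lists some values and the questions that remain.

\section{Critical Equations}\label{sec:eq}

\subsection{Linear conditions on a generic tensor}
We view $f\in\Sym^dV$ as the form $f(a)=\ip f{a^d}$ and write $Df=\frac1d\nabla f$. Thus $\ip{Df(a)}u=\ip f{a^ku}$. For $f=b^d$ we have $Df(a)=\ip ab^kb$.

\begin{lemma}\label{lem:eval}
\leavevmode
\begin{enumerate}
\item[(a)] If $a_1,\dots,a_r$ are linearly independent, then $f\mapsto(Df(a_1),\dots,Df(a_r))$ maps onto $V^r$.
\item[(b)] Let $a,v$ be linearly independent, and put $p=Df(a)$ and $\dot p=\frac{d}{dt}Df(a+tv)|_{t=0}$. The image of $f\mapsto(p,\dot p)$ is the hyperplane $\ip{\dot p}a=k\ip pv$ in $V^2$.
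\end{enumerate}
\end{lemma}

\begin{proof}
Extend the given vectors to a basis, and let $u$ run through this basis. The monomials $a_i^ku$ are distinct because $d\ge3$, which proves (a). In (b) we have $\ip{\dot p}u=k\ip f{a^{k-1}vu}$. The only repetition among the monomials $a^ku$ and $a^{k-1}vu$ is $a^kv$.
\end{proof}

We will use the following standard form of Bertini's theorem many times.

\begin{lemma}\label{lem:bertini}
Let $Y$ be a variety, each of whose points imposes $c$ linear conditions on $f$ that vary algebraically with the point. Let $Y_f$ be the subscheme on which they hold, and let $f$ be generic.
\begin{enumerate}
\item[(a)] If $Y$ is smooth and the conditions are independent at every point, then $Y_f$ is empty or smooth of codimension $c$.
\item[(b)] If the conditions have rank greater than $\dim Y$ at every point, then $Y_f$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
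Consider the pairs $(y,f)$ with $y\in Y_f$. In case (a) they form a vector bundle over $Y$, and generic smoothness applies to the projection to $f$. In case (b) they form a variety of dimension less than $\dim\Sym^dV$.
\end{proof}

\subsection{Degree of the parametrization}
Let $M$ be an $n\times r$ matrix with columns $a_1,\dots,a_r$, and put $\pi(M)=\sum a_i^d$. We write $Df(M)$ for the matrix with columns $Df(a_i)$, and $G^{\circ k}$ for the entrywise $k$th power of a matrix $G$. The critical points of $\ip{f-\pi(M)}{f-\pi(M)}$ are the solutions of
\begin{equation}\label{eq:crit}
Df(M)=M\,(M^TM)^{\circ k},\qquad\text{that is,}\qquad Df(a_i)=\sum_{j=1}^r\ip{a_i}{a_j}^ka_j\ \text{ for all }i .
\end{equation}
Set $N_r=r!\,d^r\ED_r(n,d)$ and $N_0=1$.

\begin{prop}\label{prop:param}
Let $n\ge r$. For generic $f$, the system \eqref{eq:crit} has exactly $N_r$ solutions of rank $r$, and they are all simple. For arbitrary $f$, it has at most $N_r$ simple solutions of rank $r$.
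\end{prop}

\begin{proof}
Let $\Omega$ be the set of matrices of rank $r$. The differential of $\pi$ sends $(u_i)$ to $d\sum a_i^ku_i$, so it is injective on $\Omega$ by the proof of Lemma~\ref{lem:eval}. For $M\in\Omega$, the contractions of $\pi(M)$ with vectors span $\langle a_1^k,\dots,a_r^k\rangle$. The only $k$th powers in this space are the multiples of the $a_i^k$. Hence $\pi(M)$ determines the $a_i$ up to order and $d$th roots of unity, and the fibers of $\pi|_\Omega$ have $r!\,d^r$ points.

Choose a dense open set $\sigma^\circ\subseteq\pi(\Omega)$ of smooth points of $\sigma_r$. Over $\sigma^\circ$ the map $\pi|_\Omega$ is \'etale, so it matches solutions of \eqref{eq:crit} with critical points. For generic $f$, all critical points on the smooth locus lie in $\sigma^\circ$, since the pairs (critical point, $f$) form an irreducible variety of dimension $\dim\Sym^dV$ \cite[Theorem~4.1]{DHOST}. By Lemma~\ref{lem:eval}(a), the pairs $(M,f)$ with $M\in\Omega$ that satisfy \eqref{eq:crit} form an affine bundle over $\Omega$ of this same dimension. So for generic $f$ the solutions in $\Omega$ are simple and lie over $\sigma^\circ$. This proves the first claim. The second follows because simple solutions persist under a perturbation of $f$.
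\end{proof}

\section{Distance Degrees in Rank Two}\label{sec:two}

For $a,b\in V$ write $x=\ip aa$, $y=\ip ab$ and $z=\ip bb$. By Proposition~\ref{prop:param}, the number $2\ED_2(n,d)$ counts the ordered pairs of distinct points $[a],[b]\in\PP(V)$ such that
\begin{equation}\label{eq:two}
Df(a)=\alpha x^ka+\beta y^kb,\qquad Df(b)=\alpha y^ka+\beta z^kb
\end{equation}
for some nonzero $\alpha$ and $\beta$. We first require that $Df(a)$ and $Df(b)$ lie in the span of $a$ and $b$. This defines a surface, and the two remaining conditions define curves on it.

\subsection{A surface of pairs}
Let $\cB$ be the variety of triples $([a],[b],S)$, where $S\subseteq V$ is a two-dimensional subspace containing $a$ and $b$. It is a $\PP^1$-bundle over the variety of flags $([a],S)$, so it is smooth of dimension $2n-2$. Let $E\subset\cB$ be the divisor $[a]=[b]$. Let $h_1,h_2$ be the hyperplane classes of $[a]$ and $[b]$, and let $N=V/S$.

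Near a point of $E$ we choose a local frame $a,v$ of $S$ over the flag variety and write
\[
b=a+ev,\qquad x_1=\ip av,\qquad x_2=\ip vv .
\]
Here $e$ is a local equation of $E$, and
\begin{equation}\label{eq:yz}
y=x+ex_1,\qquad z=x+2ex_1+e^2x_2 .
\end{equation}

Let $\cN\subset N(kh_1)\oplus N(kh_2)$ be the sheaf of pairs whose two components agree along $E$. It is a vector bundle of rank $2n-4$, with an exact sequence
\begin{equation}\label{eq:seq}
0\to N(kh_2-E)\to\cN\to N(kh_1)\to0 .
\end{equation}
The pair $(Df(a),Df(b))$ modulo $S$ is a section of $\cN$. We denote its zero scheme by $\Sigma$; for $n=2$ this is all of $\cB$. The scheme $\Sigma$ is invariant under exchanging $a$ and $b$. Near $E$ it is defined by the condition that $Df(a)$ and $(Df(b)-Df(a))/e$ lie in $S$. So there are regular functions $p_0,p_1,\dot p_0,\dot p_1$ on $\Sigma$ with
\begin{equation}\label{eq:p}
Df(a)=p_0a+p_1v,\qquad \frac{Df(b)-Df(a)}{e}=\dot p_0a+\dot p_1v .
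\end{equation}
On $E$, these two vectors are the vectors $p$ and $\dot p$ of Lemma~\ref{lem:eval}(b).

\begin{lemma}\label{lem:surface}
Let $f$ be generic.
\begin{enumerate}
\item[(a)] The scheme $\Sigma$ is a smooth surface that meets $E$ transversally in a curve $C$. At no point of $\Sigma$ is the subspace $S$ isotropic.
\item[(b)] All zeros of $x$ on $C$ are simple. At each of them, $x_1\ne0$ and $p_1\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map that sends two independent vectors to their Gram matrix is a submersion. Hence the conditions ``$a$ is isotropic'', ``$a\perp S$'' and ``$S$ is isotropic'' define subvarieties of the flag variety that are empty or smooth of codimension $1$, $2$ and $3$.

Off $E$, the $2n-4$ conditions defining $\Sigma$ are independent by Lemma~\ref{lem:eval}(a). On $E$, they are independent unless the functional $\ip{\dot p}a-k\ip pv$ vanishes on $S\times S$. This happens only when $S$ is isotropic, and then their rank is $2n-5$. The locus where $S$ is isotropic has dimension $2n-5$ in $\cB$ and $2n-6$ in $E$. So $\Sigma$ avoids it, by Lemma~\ref{lem:bertini}(b).

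Now apply Lemma~\ref{lem:bertini}(a) to the complement of this locus in $\cB$, in $E$, and in $\{e=x=0\}$. This gives (a) and shows that the zeros of $x$ on $C$ are simple. The locus $\{e=x=x_1=0\}$ has dimension $2n-5$, so $\Sigma$ avoids it too.

Finally, suppose that $e=x=0$ and $x_1\ne0$. The pair $(p,\dot p)=(x_1v,kx_2v)$ lies in $S\times S$ and in the hyperplane of Lemma~\ref{lem:eval}(b), and it has $p_1\neq0$. So $p_1=0$ is one more independent condition. We then have $2n-3$ conditions on a locus of dimension $2n-4$, and Lemma~\ref{lem:bertini}(b) applies.
\end{proof}

Let $H_j$ denote the complete homogeneous symmetric polynomial of degree $j$. Define
\begin{align*}
\eta&=H_{n-2}(1,k,k^2)=\frac{(k^n-1)(k^{n-1}-1)}{(k-1)(k^2-1)},\\
\varepsilon&=H_{n-2}(1,k,2k-1)=\frac{(2k-1)^n-2k^n+1}{2(k-1)^2}.
\end{align*}

\begin{lemma}\label{lem:numbers}
On $\Sigma$ we have the intersection numbers
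\[
h_1^2=h_2^2=\frac{\eta-\varepsilon}{k-1},\qquad h_1h_2=\frac{k\eta-\varepsilon}{k-1},\qquad h_1C=h_2C=\varepsilon .
\]
\end{lemma}

\begin{proof}
By symmetry, it suffices to compute the products that contain $h_1$. Let $\zeta$ be the first Chern class of the dual of $S/\langle a\rangle$. The divisor $E$ is the zero locus of $b$ modulo $a$, so $E=h_2-\zeta$. We have $c_j(N)=H_j(h_1,\zeta)$, and therefore
\[
h_1^n=0,\qquad H_{n-1}(h_1,\zeta)=0,\qquad (h_2-h_1)(h_2-\zeta)=0 .
\]
For a divisor class $l$, the top Chern class of $N(l)$ is $H_{n-2}(l,h_1,\zeta)$. By \eqref{eq:seq},
\[
[\Sigma]=\omega\cdot H_{n-2}\big((k-1)h_2+\zeta,\,h_1,\,\zeta\big),\qquad\text{where }\omega=H_{n-2}(kh_1,h_1,\zeta).
\]
The class $(kh_1-\zeta)\,\omega=H_{n-1}(kh_1,h_1)-H_{n-1}(h_1,\zeta)$ is a multiple of $h_1^{n-1}$. So in any product that contains $h_1\omega$, we may replace $\zeta$ by $kh_1$.

Let $\chi(h_1,h_2,\zeta)$ be a homogeneous polynomial of degree $n$ that is divisible by $h_1$. Its pushforward to the flag variety is $(\chi(h_1,\zeta,\zeta)-\chi(h_1,h_1,\zeta))/(\zeta-h_1)$. The class $\omega$ is monic of degree $n-2$ in $\zeta$, so its pushforward from the flag variety to $\PP(V)$ is $1$. Hence
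\[
\int_{\cB}\omega\,\chi=\frac{\chi(1,k,k)-\chi(1,1,k)}{k-1}.
\]
The second factor of $[\Sigma]$ takes the value $\eta$ at $(1,k,k)$ and the value $\varepsilon$ at $(1,1,k)$. Multiplying this factor by $h_1^2$, by $h_1h_2$ and by $h_1(h_2-\zeta)$ gives the three numbers.
\end{proof}

\subsection{Two curves on the surface}
On $\Sigma\setminus C$, write $Df(a)=A_1a+B_1b$ and $Df(b)=A_2a+B_2b$. Eliminating $\alpha$ and $\beta$ from \eqref{eq:two} leads to
\[
\varphi=A_1y^k-A_2x^k,\qquad \psi=B_1z^k-B_2y^k .
\]
These expressions are bihomogeneous in $(a,b)$, of bidegrees $(2k-1,k)$ and $(k,2k-1)$. Substituting $v=(b-a)/e$ in \eqref{eq:p} gives
\begin{equation}\label{eq:local}
\varphi=(ep_0-p_1)\,\frac{y^k-x^k}{e}+(\dot p_1-e\dot p_0)\,x^k,\qquad
\psi=p_1\,\frac{z^k-y^k}{e}-\dot p_1\,y^k .
\end{equation}
By \eqref{eq:yz}, both are regular along $C$. Thus $\varphi$ and $\psi$ are sections on $\Sigma$ of the line bundles with classes $(2k-1)h_1+kh_2$ and $kh_1+(2k-1)h_2$. Their restrictions to $C$ are
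\begin{equation}\label{eq:restr}
\psi|_C=-\varphi|_C=x^{k-1}\,(kp_1x_1-\dot p_1x).
\end{equation}

\begin{lemma}\label{lem:off}
For generic $f$, the curves $\varphi=0$ and $\psi=0$ meet in exactly $2\ED_2(n,d)$ points of $\Sigma\setminus C$, and they do so transversally.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eval}(a), the conditions defining $\Sigma$ and the values of $A_1,A_2,B_1,B_2$ can be prescribed independently at each point of $\cB\setminus E$.

Suppose that $x=y=0$. Then $a\perp S$, which defines a locus of dimension $2n-4$, and $z\neq0$ by Lemma~\ref{lem:surface}(a). So $\psi=0$ is a nontrivial condition, and there are no solutions by Lemma~\ref{lem:bertini}(b). The same holds if $y=z=0$.

At all other points, we have $2n-2$ independent conditions. Hence the solutions are finite in number and reduced. At each of them, \eqref{eq:two} holds for unique $\alpha$ and $\beta$. Requiring $\alpha=0$ or $\beta=0$ adds a further independent condition, so $\alpha\beta\ne0$. Conversely, \eqref{eq:two} implies $\varphi=\psi=0$.
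\end{proof}

It remains to find the multiplicities of the intersection points on $C$. By \eqref{eq:restr}, these points are the zeros of $\psi|_C$.

\begin{lemma}\label{lem:mult}
Let $f$ be generic. Then $\psi|_C$ has finitely many zeros. Let $P$ be one of them.
\begin{enumerate}
\item If $x(P)=0$, then $\psi|_C$ has order $k-1$ at $P$, and the two curves meet at $P$ with multiplicity $(k-1)^2$.
\item If $x(P)\ne0$, then the two curves meet at $P$ with multiplicity three times the order of $\psi|_C$ at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (1)]
By Lemma~\ref{lem:surface}(b), there are finitely many such points, $x$ and $e$ are local coordinates on $\Sigma$ at $P$, and the numbers $c=x_1(P)$ and $p_1(P)$ are nonzero. The order of $\psi|_C$ can now be read from \eqref{eq:restr}. By \eqref{eq:yz} and \eqref{eq:local}, the lowest order terms of $\varphi$ and $\psi$ are nonzero multiples of
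\[
\frac{(x+ce)^k-x^k}{e}\qquad\text{and}\qquad\frac{(x+2ce)^k-(x+ce)^k}{e}.
\]
These forms have degree $k-1$, and neither is divisible by $e$. A common zero with $ce=1$ would satisfy $|x|=|x+1|=|x+2|$, which is impossible. So the curves have no common tangent at $P$, and their intersection multiplicity is $(k-1)^2$.
\end{proof}

\begin{proof}[Proof of (2)]
Where $x\ne0$, we may choose $v$ orthogonal to $a$. Then $x_1=0$, $y=x$, and $\psi|_C=-\dot p_1x^k$. The pair $(p,\dot p)=(0,v)$ lies in the hyperplane of Lemma~\ref{lem:eval}(b). So $\psi=0$ is independent of the conditions defining $\Sigma$. This makes $2n-3$ independent conditions on $E\cap\{x\ne0\}$, which has dimension $2n-3$. By Lemma~\ref{lem:bertini}, there are finitely many solutions, and $x_2\ne0$ at each of them.

Near $P$, consider the tensor
\[
T=f-x^{-k}\big(A_1a^d+B_1b^d\big)=f-x^{-k}\Big(p_0a^d+p_1\frac{b^d-a^d}{e}\Big).
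\]
It depends regularly on the point of $\Sigma$. Since $y=x$, we have
\[
DT(a)=0,\qquad DT(b)=-x^{-k}(\varphi a+\psi b).
\]
Put $\tau(t)=T(a+tv)$. The first identity shows that $\tau(t)=c_2t^2+c_3t^3+\dots+c_dt^d$, where the $c_j$ are regular functions near $P$. Pairing the second identity with $b$ and with $v$ gives
\begin{equation}\label{eq:tau}
\tau(e)=-x^{-k}(x\varphi+z\psi),\qquad \tau'(e)=-d\,x^{-k}x_2\,e\,\psi .
\end{equation}

We claim that $c_3(P)\neq0$. At a fixed point of $E$ with $xx_2\neq0$, the coefficient $c_3$ is linear in $f$. The tensor $f=a^{d-3}v^3$ has $p=\dot p=0$ and $c_3=x^{d-3}x_2^3\ne0$. So $c_3=0$ is independent of the previous $2n-3$ conditions, and the claim follows from Lemma~\ref{lem:bertini}(b).

Consequently $2\tau(e)-e\tau'(e)=-c_3e^3-2c_4e^4-\cdots$ is $e^3$ times a unit. By \eqref{eq:tau}, we have the following equalities of ideals in the local ring of $\Sigma$ at $P$:
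\[
\langle\varphi,\psi\rangle=\langle\tau(e),\psi\rangle=\langle2\tau(e)-e\tau'(e),\psi\rangle=\langle e^3,\psi\rangle .
\]
The colength of the last ideal is three times that of $\langle e,\psi\rangle$.
\end{proof}

We can now assemble the count.

\begin{thmA}
For all $n\ge2$ and $d\ge3$,
\[
\ED_2(n,d)=\frac{k(5k^2-1)\,\eta-2(k^3+3k^2-2)\,\varepsilon}{2(k-1)} .
\]
\end{thmA}

\begin{proof}
By Lemmas~\ref{lem:off} and~\ref{lem:mult}, the two curves meet in finitely many points. By Lemma~\ref{lem:numbers}, their total intersection multiplicity is
\[
\big((2k-1)h_1+kh_2\big)\big(kh_1+(2k-1)h_2\big)=\frac{k(5k^2-1)\,\eta-(3k-1)^2\varepsilon}{k-1}.
\]
The section $x$ has $2h_1C=2\varepsilon$ simple zeros on $C$, and each contributes $(k-1)^2$. The section $\psi|_C$ has degree $(3k-1)\varepsilon$. So its orders at the remaining zeros add up to
\[
(3k-1)\varepsilon-2(k-1)\varepsilon=(k+1)\varepsilon,
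\]
and these zeros contribute $3(k+1)\varepsilon$. Therefore
\[
2\ED_2(n,d)=\frac{k(5k^2-1)\,\eta-(3k-1)^2\varepsilon}{k-1}-2(k-1)^2\varepsilon-3(k+1)\varepsilon .
\]
This simplifies to the stated formula. Substituting the values of $\eta$ and $\varepsilon$ gives the form in the introduction.
\end{proof}

\begin{example}
For ternary cubics we have $k=2$, $\eta=7$ and $\varepsilon=6$. The two curves meet in $116$ points, counted with multiplicity. The isotropic points of $C$ account for $12$ of these, and the other points of $C$ account for $3\cdot18=54$. The remaining $50$ are ordered pairs, so a generic ternary cubic has $25$ critical approximations of rank two.
\end{example}

\section{Distance Degrees in Arbitrary Rank}\label{sec:all}

Fix $r$, and set
\[
R=\binom{r+1}2,\qquad \kappa=\frac{2k}{k-1},\qquad \nu_s=\frac{N_s}{k^{sn}} .
\]
With a symmetric matrix $\Lambda$ of auxiliary unknowns, the system \eqref{eq:crit} becomes
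\begin{equation}\label{eq:aux}
Df(M)=M\Lambda,\qquad \Lambda=(M^TM)^{\circ k}.
\end{equation}
Give the entries of $M$ weight $1$ and those of $\Lambda$ weight $k-1$. The weighted B\'ezout number of \eqref{eq:aux} is then $\kappa^Rk^{rn}$. We will show that almost all of it comes from matrices whose nonzero columns are independent, where each zero column contributes a factor $k^n$ to the multiplicity. We call a form $g$ \emph{nonsingular} if $Dg(u)\ne0$ for all $u\ne0$.

\subsection{An upper bound}

\begin{prop}\label{prop:upper}
If $n\ge r$, then $\sum_{s=0}^r\binom rs\nu_s\le\kappa^R$.
\end{prop}

\begin{proof}
Let $f$ be generic, and let $f_1,\dots,f_r$ be general forms close to $f$. Consider the system
\begin{equation}\label{eq:indep}
Df_i(a_i)=\sum_{j=1}^r\ip{a_i}{a_j}^ka_j,\qquad i=1,\dots,r .
\end{equation}
Let $I\subseteq\{1,\dots,r\}$ have $s$ elements. By Proposition~\ref{prop:param} and the implicit function theorem, the corresponding system on the columns in $I$ has at least $N_s$ simple solutions of rank $s$. Extend one of them, say $(\bar a_i)_{i\in I}$, by zero columns. This gives a solution of \eqref{eq:indep}, whose multiplicity we now compute.

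The columns $a_j$ with $j\notin I$ enter the equations indexed by $I$ only through terms of order $k+1$. So these equations can be solved locally for the $a_i$ with $i\in I$, which equal $\bar a_i$ up to terms of order $k+1$. The remaining equations become
\[
D\Big(f_j-\sum_{i\in I}\bar a_i^{\,d}\Big)(a_j)+(\text{terms of order}>k)=0,\qquad j\notin I .
\]
The vectors $\bar a_i$ do not depend on $f_j$, so the forms in parentheses are nonsingular. Hence the solution is isolated and has multiplicity $k^{(r-s)n}$.

Now introduce unknowns $t_{ij}=t_{ji}$, and choose a general constant $c$. Replace \eqref{eq:indep} by
\[
Df_i(a_i)=\sum_j(t_{ij}^{k-1}+c)\,a_j,\qquad t_{ij}^{k-1}+c=\ip{a_i}{a_j}^k .
\]
Each solution found above lifts to $(k-1)^R$ solutions of the same multiplicity. The new system has $rn$ equations of degree $k$ and $R$ equations of degree $2k$. B\'ezout's theorem bounds the sum of the multiplicities of the isolated solutions by the product of the degrees \cite[\S12.3]{Fulton}. Thus
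\[
(k-1)^R\sum_{s}\binom rsN_s\,k^{(r-s)n}\le k^{rn}(2k)^R .\qedhere
\]
\end{proof}

\subsection{Direct sums}
For the lower bound we use special tensors. Let $g$ be a nonsingular form of degree $d$ in $m$ variables. For an $s\times s$ matrix $\Lambda$, not necessarily symmetric, define
\[
Z_g(\Lambda)=\{U\in\CC^{m\times s}: Dg(U)=U\Lambda\}.
\]
The leading forms of these equations have no common zero except the origin. So $Z_g(\Lambda)$ has $k^{ms}$ points counted with multiplicity. These points form a finite flat family, and in particular they vary continuously with $g$ and $\Lambda$. If a column of $\Lambda$ is zero, then so is the corresponding column of every $U\in Z_g(\Lambda)$.

Write $g\oplus g'$ for the sum of two forms in disjoint sets of variables. Then $Z_{g\oplus g'}(\Lambda)=Z_g(\Lambda)\times Z_{g'}(\Lambda)$, and the Gram matrices of the two blocks add.

We call $g$ \emph{admissible} if it is nonsingular and $Dg(u)=u$ has $k^m$ distinct solutions. This is a Zariski open condition. It holds for Fermat forms and is preserved by direct sums. If $g$ is admissible, then $Z_g(\Lambda)$ is reduced for the identity matrix, and hence for a generic symmetric $\Lambda$.

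\begin{lemma}\label{lem:span}
There is an admissible form $g$ with the following property. For every $s\le r$ and every $s\times s$ matrix $\Lambda$ with no zero column, the matrices $U^TU$ with $U\in Z_g(\Lambda)$ span the space of symmetric $s\times s$ matrices.
\end{lemma}

\begin{proof}
Consider pairs $(\Lambda,\lambda)$, where $\Lambda$ has size $s\le r$ and no zero column, and $\lambda$ is a nonzero linear functional on symmetric $s\times s$ matrices. Call such a pair \emph{bad} for $g$ if $\lambda(U^TU)=0$ for all $U\in Z_g(\Lambda)$. This says that multiplication by $\lambda(U^TU)$ is nilpotent on the coordinate ring of $Z_g(\Lambda)$, so it is a Zariski closed condition on the pair. Since $0\in Z_g(\Lambda)$, a pair that is bad for $g\oplus g'$ is bad for both $g$ and $g'$. By Noetherianity, it suffices to show that each pair fails to be bad for some admissible form.

Fix $(\Lambda,\lambda)$, and let $m=s+3$. Choose $U\in\CC^{m\times s}$ of rank $s$ with $\lambda(U^TU)\ne0$. By Lemma~\ref{lem:eval}(a), the forms $g$ with $Dg(U)=U\Lambda$ make up a nonempty affine space. We claim that its general member is nonsingular.

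Choose coordinates $\xi_1,\dots,\xi_m$ in which the columns $u_1,\dots,u_s$ of $U$ are the first $s$ coordinate vectors. We may add to $g$ any monomial that is not divisible by $\xi_i^k$ for any $i\le s$. The common zeros of these monomials are the points $[u_i]$ and, if $d=3$, the lines joining two of them. By Bertini's theorem, a general $g$ is nonsingular elsewhere. It is nonsingular at $u_i$ because the $i$th column of $U\Lambda$ is nonzero. Finally, let $d=3$, and take any other point on the line through $[u_i]$ and $[u_j]$. The monomials $\xi_i\xi_j\xi_l$ allow us to prescribe the $m-2\ge2$ partial derivatives with $l\ne i,j$ at this point. So a general $g$ is nonsingular along the whole line, and the claim follows.

Now perturb $g$ to an admissible form. By continuity, $Z_g(\Lambda)$ still contains a point close to $U$, so the pair is not bad.
\end{proof}

Fix a form $g$ as in Lemma~\ref{lem:span}, in $m$ variables. It depends only on $r$ and $d$. Write $n=qm+m'$ with $0\le m'<m$, and define
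\[
f_0=g_0\oplus g_1\oplus\dots\oplus g_q ,
\]
where $g_0$ is the Fermat form in $m'$ variables and $g_1=\dots=g_q=g$. A point $U\in Z_{f_0}(\Lambda)$ consists of blocks $U_0,\dots,U_q$. We call the pair $(\Lambda,U)$ \emph{full} if every point of $Z_g(\Lambda)$ occurs among $U_1,\dots,U_q$. By continuity, a limit of full pairs is full.

For $w\in(\CC^*)^{q+1}$, put
\[
G_w(U)=\sum_{i=0}^qw_i\,U_i^TU_i .
\]
Choose square roots of the $w_i$, and let $f_w=\bigoplus_i(\sqrt{w_i})^{1-k}g_i$. Let $M$ be the matrix with blocks $\sqrt{w_i}\,U_i$. Then $Df_w(M)=M\Lambda$ and $M^TM=G_w(U)$. So the system \eqref{eq:aux} for $f_w$ amounts to the equation $\Lambda=G_w(U)^{\circ k}$ on the pairs with $U\in Z_{f_0}(\Lambda)$.

\begin{lemma}\label{lem:weights}
Let $w$ be generic and $1\le s\le r$. Let $(\Lambda,U)$ be a full pair, where $\Lambda$ is a symmetric $s\times s$ matrix with no zero column.
\begin{enumerate}
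\item[(a)] We have $G_w(U)\ne0$.
\item[(b)] If $\Lambda=G_w(U)^{\circ k}$, then $Z_{f_0}(\Lambda)$ is reduced, and $M$ is a simple solution of rank $s$ of the system \eqref{eq:crit} for $f_w$.
\item[(c)] Suppose that $\Lambda=G_w(U)^{\circ k}$ and $s<r$. Then there are no vectors $\ell\in\CC^s\setminus\{0\}$ and $u\in\CC^n$ such that the pair
\[
\left(\begin{pmatrix}\Lambda&\ell\\0&0\end{pmatrix},\ (U\,|\,u)\right)
\]
is full and $\ell=\big(\sum_iw_iU_i^Tu_i\big)^{\circ k}$, where the $u_i$ are the blocks of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a full pair whose first matrix has no zero column. By Lemma~\ref{lem:span}, the linear map $w\mapsto G_w$ is onto the symmetric matrices. So the equations $G_w(U)=0$, or $\Lambda=G_w(U)^{\circ k}$, confine $w$ to finitely many affine subspaces of codimension $\binom{s+1}2$. This is the number of parameters in $\Lambda$, and each $\Lambda$ belongs to finitely many pairs. Similarly, the equations in (c) have codimension $\binom{s+1}2+s$, which is the number of parameters in $(\Lambda,\ell)$.

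In each case, then, the solutions for all $w$ together form a set of dimension at most $q+1$. So for generic $w$ there are finitely many solutions, and they avoid any prescribed proper closed subset of the parameter space.

Solutions of $G_w(U)=0$ can be rescaled to $(t^{k-1}\Lambda,tU)$. In (c), the vectors $(\ell,u)$ can be rescaled to $(t^k\ell,tu)$. Hence finiteness implies that there are no solutions, which proves (a) and (c).

For (b), we prescribe the set of $\Lambda$ such that $Z_{f_0}(\Lambda)$ is not reduced, or $\Lambda$ has a zero entry, or $\Lambda=G^{\circ k}$ for a singular symmetric matrix $G$. Outside this set $M^TM$ is invertible, so $M$ has rank $s$. There the full pairs form a variety that is \'etale over the space of $\Lambda$, and $w\mapsto G_w(U)^{\circ k}$ is a submersion at each solution. By generic smoothness, the solutions are simple for generic $w$.
\end{proof}

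\subsection{A lower bound}
Fix a generic $w$, and put $K=k^{rm}$. Assume that $q\ge K$. Let $\cX$ be the closure of the set of full pairs $(\Lambda,U)$ such that $\Lambda$ is a symmetric $r\times r$ matrix and $Z_{f_0}(\Lambda)$ is reduced. All points of $\cX$ are full.

The reduced variety $\cX$ has pure dimension $R$, and it is finite over the space of $\Lambda$. The degree $\mu$ of this projection is $k^{rm'}$ times the number of surjections from a set of size $q$ onto a set of size $K$. A union bound gives
\begin{equation}\label{eq:mu}
\mu\ge\big(1-K(1-1/K)^q\big)\,k^{rn}.
\end{equation}

For a point $(\Lambda,U)$ of $\cX$, let $I$ be the set of nonzero columns of $\Lambda$. The columns of $U$ outside $I$ vanish. So restricting to $I$ gives a full pair of size $|I|$, to which Lemma~\ref{lem:weights} applies if $I\ne\emptyset$. We study the zeros of the map
\[
F\colon\cX\to\CC^R,\qquad F(\Lambda,U)=G_w(U)^{\circ k}-\Lambda .
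\]
The \emph{local degree} of a finite map at a point is the number of nearby preimages of a general nearby value.

\begin{lemma}\label{lem:total}
The map $F$ is finite, and its local degrees at its zeros add up to $\kappa^R\mu$.
\end{lemma}

\begin{proof}
The coordinate ring of $\cX$ is graded, with $U$ of weight $1$ and $\Lambda$ of weight $k-1$. By Lemma~\ref{lem:weights}(a), the map $G_w$ vanishes only at the origin of $\cX$. So the entries of $G_w^{\circ k}$ form a homogeneous system of parameters, and so do the entries of $\Lambda$.

The degree of the finite map defined by such a system is proportional to the product of its weights, as one sees from the pole of the Hilbert series at $1$. Hence $G_w^{\circ k}$ has degree $(2k/(k-1))^R\mu$. Subtracting $\Lambda$ adds terms of lower weight, which affects neither finiteness nor the degree.
\end{proof}

\begin{lemma}\label{lem:localdeg}
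Let $P=(\bar\Lambda,\bar U)$ be a zero of $F$ at which $\bar\Lambda$ has $s$ nonzero columns. The local degree of $F$ at $P$ is at most $k^{(r-s)n}$.
\end{lemma}

\begin{proof}
List the nonzero columns of $\bar\Lambda$ first, and write
\[
\Lambda=\begin{pmatrix}\Lambda'&\Lambda''\\ \Lambda''^{\,T}&\Lambda'''\end{pmatrix},\qquad U=(U'\,|\,U''),
\]
where $\Lambda'$ has size $s$. The scheme $Z_{f_0}(\bar\Lambda)$ is the product of $Z_{f_0}(\bar\Lambda')$ and a point of length $k^{(r-s)n}$. The first factor is reduced by Lemma~\ref{lem:weights}(b). So the projection of $\cX$ to $\Lambda$ has local degree at most $k^{(r-s)n}$ at $P$.

It now suffices to prove that
\begin{equation}\label{eq:loj}
|\Lambda-\bar\Lambda|=O(|F|)\qquad\text{on $\cX$ near $P$.}
\end{equation}
Indeed, the local degree of a finite map is the Samuel multiplicity of the ideal of its components. The estimate \eqref{eq:loj} places the entries of $\Lambda-\bar\Lambda$ in the integral closure of the ideal of $F$ \cite{LJT}. Multiplicity is unchanged by integral closure and does not increase when an ideal is enlarged \cite[Chapter~11]{SH}. So the local degree of $F$ is at most that of the projection.

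Suppose that \eqref{eq:loj} fails. Then there is a sequence of points of $\cX$ tending to $P$ along which $\rho=|\Lambda-\bar\Lambda|>0$ and $F=o(\rho)$. These points satisfy
\[
Df_0(U')=U'\Lambda'+U''\Lambda''^{\,T},\qquad Df_0(U'')=U'\Lambda''+U''\Lambda''' .
\]
Since $f_0$ is nonsingular, the second equation gives $U''=O(\rho^{1/k})$. So the lower right block of $G_w^{\circ k}$ is $O(\rho^2)$, and therefore $\Lambda'''=o(\rho)$.

In the first equation, the last term is $o(\rho)$. As $Z_{f_0}(\bar\Lambda')$ is reduced, $U'$ agrees up to $o(\rho)$ with the analytic branch of $Z_{f_0}(\Lambda')$ through $\bar U'$. By Lemma~\ref{lem:weights}(b), the upper left block of $F$ has a simple zero on this branch. Hence $\Lambda'-\bar\Lambda'=o(\rho)$.

It follows that $|\Lambda''|$ is comparable to $\rho$. This is already a contradiction if $s=0$ or $s=r$. Otherwise, pass to a subsequence along which $\Lambda''/\rho\to L\ne0$ and $U''/\rho^{1/k}\to W$. The rescaled pairs
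\[
\left(\begin{pmatrix}\Lambda'&\rho^{-1}\Lambda''\\ \rho^{1/k}\Lambda''^{\,T}&\rho^{1/k-1}\Lambda'''\end{pmatrix},\ \big(U'\,|\,\rho^{-1/k}U''\big)\right)
\]
are full. So their limit, which consists of $\left(\begin{smallmatrix}\bar\Lambda'&L\\0&0\end{smallmatrix}\right)$ and $(\bar U'\,|\,W)$, is full as well. Dividing the upper right block of $F$ by $\rho$ and passing to the limit gives
\[
L=\Big(\sum_iw_i\,\bar U_i'^{\,T}W_i\Big)^{\circ k}.
\]
Let $\ell$ be a nonzero column of $L$, and let $u$ be the corresponding column of $W$. In the limit, the equations for the different columns of $W$ are decoupled, and each has a solution. So the pair remains full when we delete the other columns of $W$. This contradicts Lemma~\ref{lem:weights}(c).
\end{proof}

The two bounds now give the asymptotic formula.

\begin{thmB}
For fixed $r\geq1$ and $d\geq3$, there is a $\theta<1$ such that $\ED_r(n,d)=(c_{r,d}+O(\theta^n))\,k^{rn}$, where
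\[
c_{r,d}=\frac1{r!\,d^r}\sum_{s=0}^r(-1)^{r-s}\binom rs\kappa^{\binom{s+1}2}>0 .
\]
\end{thmB}

\begin{proof}
By Lemma~\ref{lem:weights}(b), a zero of $F$ is determined by a set $I$ of columns and a simple solution of rank $|I|$ of \eqref{eq:crit} for $f_w$. By Proposition~\ref{prop:param}, there are at most $N_{|I|}$ such solutions for each $I$. So Lemmas~\ref{lem:total} and~\ref{lem:localdeg} give
\[
\kappa^R\mu\le\sum_{s=0}^r\binom rsN_s\,k^{(r-s)n}.
\]
Combining this with \eqref{eq:mu} and Proposition~\ref{prop:upper}, we obtain
\[
\big(1-K(1-1/K)^{\lfloor n/m\rfloor}\big)\,\kappa^{\binom{r+1}2}\ \le\ \sum_{s=0}^r\binom rs\nu_s\ \le\ \kappa^{\binom{r+1}2}.
\]
The numbers $K$ and $m$ do not depend on $n$. The same estimate holds with any smaller rank in place of $r$. By binomial inversion, there is a $\theta<1$ with
\[
\nu_r=\sum_{s=0}^r(-1)^{r-s}\binom rs\kappa^{\binom{s+1}2}+O(\theta^n).
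\]
Since $\ED_r(n,d)=\nu_rk^{rn}/(r!\,d^r)$, this is the claimed formula.

For positivity, note that $\kappa^{\binom{s+1}2}$ is the sum of $(\kappa-1)^{\#\text{edges}}$ over all graphs on $s$ labeled vertices, with loops allowed. By inclusion and exclusion, the alternating sum is the same sum over the graphs on $r$ vertices in which every vertex meets an edge. It is positive because $\kappa>1$.
\end{proof}

\section{Discussion}\label{sec:disc}

Table~\ref{tab:values} lists some values given by Theorems~\ref{thm:two} and~\ref{thm:all}. For binary forms, Theorem~\ref{thm:two} reduces to
\[
\ED_2(2,d)=3\binom{d-1}2-2 .
\]
This gives $7,16,28,43,61$ for $d=4,\dots,8$, in agreement with the computations in \cite{OSS}. The two theorems also check each other. Their proofs are independent, and both give
\[
c_{2,d}=\frac{5k^2-1}{2(k-1)^3(k+1)} .
\]

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc||cc}
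$d$ & $n=2$ & $n=3$ & $n=4$ & $n=5$ & $n=6$ & $c_{2,d}$ & $c_{3,d}$\\ \hline\hline
$3$ & $1$ & $25$ & $215$ & $1325$ & $6951$ & $19/6$ & $145/6$\\
$4$ & $7$ & $195$ & $2782$ & $31350$ & $317317$ & $11/16$ & $41/24$\\
$5$ & $16$ & $666$ & $14952$ & $275242$ & $4679928$ & $79/270$ & $9031/21870$
\end{tabular}
\medskip
\caption{The degrees $\ED_2(n,d)$, and the asymptotic constants in ranks two and three.}
\label{tab:values}
\end{table}

Proposition~\ref{prop:upper} also gives the bound
\[
\ED_r(n,d)\le\frac{1}{r!\,d^r}\left(\frac{2d-2}{d-2}\right)^{\binom{r+1}2}(d-1)^{rn}
\]
for every $n\ge r$. A direct application of B\'ezout's theorem to \eqref{eq:crit} only gives a bound of order $(2d-1)^{rn}$.

The exact value of $\ED_r(n,d)$ for $r\ge3$ remains open. One can still impose first that each $Df(a_i)$ lies in the span of the $a_j$, but this leaves a variety of dimension $r(r-1)$ in place of a surface. Its boundary contains collinear triples and collisions of three or more points. We do not know the corresponding multiplicities. It would also be interesting to extend Theorem~\ref{thm:two} to tensors that are not symmetric, which would give a rank-two counterpart of the formula in \cite{FO}.

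\begin{thebibliography}{99}

\bibitem{CS} D.~Cartwright and B.~Sturmfels, \emph{The number of eigenvalues of a tensor}, Linear Algebra Appl. \textbf{438} (2013), 942--952.

\bibitem{CCMN} J.~I. Coons, S.~Cox, A.~Maraj, and I.~Nometa, \emph{Maximum likelihood degrees of Brownian motion tree models: star trees and root invariance}, arXiv:2402.10322 (2024).

\bibitem{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels, and R.~R. Thomas, \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. \textbf{16} (2016), 99--149.

\bibitem{DOT} J.~Draisma, G.~Ottaviani, and A.~Tocino, \emph{Best rank-$k$ approximations for tensors: generalizing Eckart--Young}, Res. Math. Sci. \textbf{5} (2018), Paper No.~27.

\bibitem{FO} S.~Friedland and G.~Ottaviani, \emph{The number of singular vector tuples and uniqueness of best rank-one approximation of tensors}, Found. Comput. Math. \textbf{14} (2014), 1209--1242.

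\bibitem{Fulton} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{KMP} K.~Kozhasov, B.~Mourrain, and A.~Parusi\'nski, \emph{On the distance to discriminants and osculating varieties}, arXiv:2610.06538 (2026).

\bibitem{LS} H.~Lee and B.~Sturmfels, \emph{Duality of multiple root loci}, J. Algebra \textbf{446} (2016), 499--526.

\bibitem{LJT} M.~Lejeune-Jalabert and B.~Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{17} (2008), 781--859.

\bibitem{OSS} G.~Ottaviani, P.-J. Spaenlehauer, and B.~Sturmfels, \emph{Exact solutions in structured low-rank approximation}, SIAM J. Matrix Anal. Appl. \textbf{35} (2014), 1521--1542.

\bibitem{SH} I.~Swanson and C.~Huneke, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
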